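# Counting the vortices and monopoles of a charge pump in Anderson insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the singular points that control adiabatic charge pumping in a disordered Rice–Mele chain of $L$ sites when the gap is closed and all states are localized. With open boundaries, the number of perfect-transmission vortices in a region of the parameter plane is asymptotic to $cL^2$, both on average and in a typical sample. We obtain $c$ exactly from the density of states and the level velocities. Almost all vortices come from two simultaneous resonances and form exponentially tight vortex–antivortex pairs, whose sizes obey a universal law. On a ring, monopoles come from three simultaneous resonances. Their number is asymptotic to $c'L^3$, or of order $L^2$ per gap when averaged over fillings. All results are proved at fixed disorder of arbitrary strength.

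## I. Introduction

An insulator carries no steady current, but a slow cycle of its parameters can move charge through it [1]. The same adiabatic current defines the electric polarization [2]. Both effects are organized by singular points in parameter space. The clean Rice–Mele chain [3] has one such point, and a loop around it pumps one electron. Disorder leaves this integer unchanged while the gap stays open along the loop [4].

Chern, Onoda, Murakami and Nagaosa [5] asked what becomes of the singularity when disorder closes the gap. For a chain between leads, they argued from topology that at least one vortex of the reflection amplitude survives. For a ring of 50 sites, they located an antimonopole numerically and inferred at least two monopoles. They concluded that the singularities proliferate, and described them by Azbel's tunnelling through a double barrier [6]. The number of singularities was left undetermined.

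Later numerical work followed the loss of quantization as the gap closes [7]. Ippoliti and Bhatt [8] found Chern numbers of size $L^{1/2}$ in a localized pump and explained them by the nonlocal charge transfers of Ref. [9]. These studies concern the net flux and do not count its sources. Densities of degeneracies have been computed for random-matrix ensembles, whose eigenvectors are extended [10,11]. We know of no such count for an Anderson insulator.

In this paper we find the exact leading asymptotics of both numbers and identify the states responsible. The vortices turn out to be necklace states with two resonances. Necklace states were introduced in Ref. [12]. Our local equations are those of two coupled resonators [13] and of a three-site ring [14]. We also use the Kac–Rice method, as in Ref. [11], and the device of integrating over one site potential at a time [15]. The new step is a counting formula whose terms are bounded uniformly in $L$. It gives the exact constants and shows that all other configurations are negligible.

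Section II introduces the model and three estimates. Section III treats the open chain and Sec. IV the ring. Section V concludes.

## II. A model for the disordered pump

### A. Hamiltonian

We use the model of Ref. [5],

$$
(H\psi)_m=-\tau_{m-1}\psi_{m-1}-\tau_m\psi_{m+1}+[v_m+(-1)^mQ_1]\psi_m,\qquad \tau_m=\tfrac12[t-(-1)^mQ_2], \tag{1}
$$

with $t>0$. The $v_m$ are independent with a common density $p$, which is bounded, has compact support and has finitely many discontinuities. This includes the uniform and alloy distributions of Ref. [5]. Brackets denote the disorder average. The parameter $Q=(Q_1,Q_2)$ ranges over a closed rectangle that avoids the lines $Q_2=\pm t$, where the chain falls apart. Constants $C$ are independent of $L$ and locally uniform in $Q$ and the energy $E$.

With $U_m=v_m+(-1)^mQ_1-E$, the Schrödinger equation is

$$
\tau_{m-1}\psi_{m-1}+\tau_m\psi_{m+1}=U_m\psi_m . \tag{2}
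$$

The two parameters couple through

$$
\psi^T\partial_1H\psi=\sum_m(-1)^m\psi_m^2,\qquad \psi^T\partial_2H\psi=\sum_m(-1)^m\psi_m\psi_{m+1}. \tag{3}
$$

### B. Localized levels and their velocities

We use the theorems of Furstenberg and Oseledets [16] in the following form. Suppose that bounded, independent, identically distributed matrices in $SL(2,\mathbb R)$ generate a noncompact group with no invariant finite union of lines. Then, almost surely, their product expands any given nonzero vector at a positive nonrandom exponential rate, and contracts one random direction at the same rate.

Apply this to the transfer matrices of a two-site cell, acting on $(\psi_m,\tau_{m-1}\psi_{m-1})$. Changing the first potential of the cell multiplies the matrix on the right by a shear fixing $(0,1)$. Changing the second multiplies it on the left by a shear fixing $(1,0)$. The hypotheses therefore hold. Let $\gamma(Q,E)>0$ be the rate per site. It is the same in both directions, since a matrix in $SL(2,\mathbb R)$ and its inverse have equal norms.

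A solution vanishing at a given site grows almost surely, so a decaying solution vanishes nowhere. Hence there is a function $\phi^{(j)}$ with $\phi^{(j)}_j=1$ that solves (2) at all $m\ne j$ and decays on both sides. It does not depend on $v_j$. For any function $f$ with $f_j=1$, put

$$
z[f]=E-(-1)^jQ_1+\tau_{j-1}f_{j-1}+\tau_jf_{j+1},\qquad u[f]=\frac{f^T\nabla_QH f}{f^Tf}. \tag{4}
$$

When $v_j=z[\phi^{(j)}]$, the function $\phi^{(j)}$ is an eigenstate of energy $E$, and $u[\phi^{(j)}]$ is its level velocity. Define a measure $\mu$ on velocities by

$$
\int h\,d\mu=\frac12\sum_{j=0,1}\big\langle p(z[\phi^{(j)}])\,h(u[\phi^{(j)}])\big\rangle . \tag{5}
$$

The derivative of a level with respect to $v_j$ is its weight on site $j$. Changing variables from $v_j$ to the level therefore identifies $\mu$ as the density of states per site, resolved in velocity. Its total mass is the ordinary density of states $\rho(Q,E)$. Our results involve

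$$
\kappa_2=\iint|u\wedge u'|\,d\mu\,d\mu',\qquad \kappa_3=\iiint|(u'-u)\wedge(u''-u)|\,d\mu\,d\mu'\,d\mu'', \tag{6}
$$

where $u\wedge u'=u_1u_2'-u_2u_1'$.

**Lemma 1.** (a) The variable $z[\phi^{(j)}]$ has no atoms, and $u[\phi^{(j)}]$ lies on any given line with probability zero. Hence $\kappa_2$ and $\kappa_3$ are positive wherever $\rho$ is.

(b) If $p>0$ near a value $c$ and $E-c$ is interior to a band of the clean chain, then $\rho>0$.

*Proof.* (a) For $m>j$, let $\beta_m=\phi_m/\phi_{m-1}=\tau_{m-1}/(U_m-\tau_m\beta_{m+1})$. Given all potentials other than $v_m$, this ratio has no atoms. The claim about $z$ follows.

The condition $c_0+c_1u_1+c_2u_2=0$ reads

$$
\sum_i\big[(c_0+(-1)^ic_1)\phi_i^2+(-1)^ic_2\phi_i\phi_{i+1}\big]=0 .
$$

For $m\ge j$, let $Y_m$ be the part of this sum with $i\ge m$, divided by $\phi_m^2$. It depends only on potentials to the right of $m$, and

$$
Y_m=c_0+(-1)^mc_1+(-1)^mc_2\beta_{m+1}+Y_{m+1}\beta_{m+1}^2 .
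$$

A nonzero polynomial in an atomless variable vanishes with probability zero. So the condition can have positive probability only if $c_2=0$ and $Y_{j+1}=0$ with positive probability. Repeating the argument for $Y_{j+1}$ and $Y_{j+2}$ gives $c_0\pm c_1=0$. Thus all three coefficients vanish.

(b) The support of the law of the decaying direction is mapped into itself by every allowed inverse cell matrix. For constant potential $c$ this matrix is conjugate to a rotation. A small change of $c$ makes the angle an irrational multiple of $\pi$, so the support contains every direction. Thus $z[\phi^{(j)}]$ has support $\mathbb R$, and (5) gives $\rho>0$. ∎

The clean bands are $\pm(t^2\cos^2k+Q_1^2+Q_2^2\sin^2k)^{1/2}$. For uniform disorder on $[-W,W]$ and $E=0$, both constants (6) are therefore positive in the entire gapless region

$$
Q_1^2+\min(Q_2^2,t^2)<W^2 .
$$

They vanish where the inequality is reversed, since no allowed potential then has a level at $E=0$.

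### C. Estimates for finite chains

The first estimate controls the bond terms in (3) by site terms.

**Lemma 2.** Let $a,b$ be real solutions of (2) on a chain of $L\ge 9$ sites, or (anti)periodic solutions on a ring, with potentials in the support of $p$. Then

$$
\sum_i|a_ib_{i+1}+a_{i+1}b_i|\le\Lambda\sum_i|a_ib_i|,\qquad \Lambda=C\Big(1+\frac{L}{\sum'|U_i|}\Big). \tag{7}
$$

The primed sum omits the end sites and up to three prescribed sites, and $\langle\Lambda^2\rangle\le C$. If $a,b$ are linearly independent and some interior $U_i\neq0$, then $\sum_i|a_ib_i|>0$.

*Proof.* Put $f_i=a_ib_i$ and $h_i=\tau_i(a_ib_{i+1}+a_{i+1}b_i)$. Let $\omega=\tau_i(a_ib_{i+1}-a_{i+1}b_i)$ be the constant Wronskian. Direct expansion and (2) give

$$
h_i^2=\omega^2+4\tau_i^2f_if_{i+1},\qquad U_ih_i=U_i^2f_i+\tau_i^2f_{i+1}-\tau_{i-1}^2f_{i-1}.
$$

By the first identity, $|h_i|$ and $|\omega|$ differ by at most $|\tau_i|(|f_i|+|f_{i+1}|)$. The second then gives $|\omega||U_i|\le C(|f_{i-1}|+|f_i|+|f_{i+1}|)$, which proves the last claim. Summing this inequality bounds $|\omega|$, and $\sum|h_i|\le L|\omega|+C\sum|f_i|$ gives (7).

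If the primed sum has $n\ge4$ terms, the arithmetic–geometric mean inequality and Jensen's inequality give

$$
\Big\langle\big(n/\textstyle\sum'|U_i|\big)^2\Big\rangle\le\prod\nolimits'\langle|U_i|^{-2/n}\rangle\le\max_i\langle|U_i|^{-1/2}\rangle^4\le C .\qquad∎
$$

From now on, $X\le e^{aL+o(L)}$ means that for each $\delta>0$ we have $X\le e^{(a+\delta)L}$ with probability tending to one, at fixed $(Q,E)$. An equality includes the matching lower bound.

Consider a segment $1,\dots,n$ next to a marked site $0$. Let $\chi$ solve (2) on it with $\chi_0=1$ and $\tau_n\chi_{n+1}=\zeta\chi_n$. Here $\zeta=0$ describes a hard wall and a fixed nonreal $\zeta$ describes a lead. Let $G$ be the inverse of $H-E-\zeta|n\rangle\langle n|$ on the segment, and call the segment *regular* if $G$ exists. For nonreal $\zeta$ it is always regular. Let $\phi$ be the decaying solution with $\phi_0=1$, obtained by continuing the segment with independent potentials.

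**Lemma 3.** With $\chi$ extended by zero beyond site $n$, and norms taken on the half-line,

$$
\|\chi-\phi\|\le e^{-\gamma n+o(n)},\qquad |\chi_n|=e^{-\gamma n+o(n)},\qquad \|G\|\le e^{o(n)}. \tag{8}
$$

Suppose also that $n/L$ tends to a positive limit, and fix $\eta>0$. Then, throughout the ball of radius $e^{-\eta L}$ around $(Q,E)$, the segment is regular and the first two derivatives of $\chi_1$ and $\ln|\chi_n|$ are at most $e^{o(L)}$. The derivatives may be taken in $Q$, $E$ and the potentials.

*Proof.* Let $\theta$ solve (2) with $\theta_0=0$ and $\theta_1=1/\tau_0$, and put $\Delta[f]=\tau_nf_{n+1}-\zeta f_n$. Constancy of the Wronskian gives

$$
\chi=\phi-\frac{\Delta[\phi]}{\Delta[\theta]}\theta,\qquad \chi_n=\frac1{\Delta[\theta]},\qquad G_{ml}=\theta_m\chi_l\quad(m\le l).
$$

For nonreal $\zeta$, $|\Delta[\theta]|$ is comparable to $|\theta_n|+|\theta_{n+1}|$. For $\zeta=0$, integration over $v_n$ shows that $|\Delta[\theta]|<|\theta_n|/n$ has probability at most $C/n$. In both cases $|\Delta[\theta]|=e^{\gamma n+o(n)}$. Uniformly for $m\le n+1$ we have $|\theta_m|\le e^{\gamma m+o(n)}$ and $|\phi_m|\le e^{-\gamma m+o(n)}$. This proves (8).

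In the ball, a Neumann series shows that $\|G\|$ at most doubles. Finally, $\chi_1=\tau_0G_{11}$ and $\chi_n=\tau_0\cdots\tau_{n-1}\det G$. The derivatives in question are therefore bounded by a fixed polynomial in $L$ and $\|G\|$. ∎

For a marked site $j$, we write $\chi^{(j)}$ for the function made from its two adjacent segments, with $\chi^{(j)}_j=1$. The quantity $v_j-z[\chi^{(j)}]$ is the bilinear form of $H-E$, including any lead term, evaluated on $\chi^{(j)}$. This form is stationary under variations of $\chi^{(j)}$ inside the segments. Hence

$$
d\big(v_j-z[\chi^{(j)}]\big)=\chi^{(j)T}\,d(H-E)\,\chi^{(j)} . \tag{9}
$$

## III. Open boundary condition

### A. Number of vortices

Attach sites $1,\dots,L$ to clean leads with hopping $t/2$, so that $\tau_0=\tau_L=t/2$. Fix the Fermi energy $E=-t\cos q$ with $0<q<\pi$, and let

$$
G_+=\Big[H-E-\tfrac t2e^{iq}\big(|1\rangle\langle1|+|L\rangle\langle L|\big)\Big]^{-1}.
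$$

The state incident from the left is $\psi=-it\sin q\,G_+|1\rangle$, and its reflection amplitude is $r=\psi_1-1$. Since $G_+$ is symmetric,

$$
dr=\frac{\psi^T\,dH\,\psi}{it\sin q}. \tag{10}
$$

A *vortex* is a zero of $r(Q)$, that is, a point of perfect transmission. Its vorticity is the sign of the Jacobian of $r$. By Brouwer's formula [17], a loop on which transmission is negligible pumps $e$ times the enclosed vorticity. Let $N_L$ be the number of vortices in the rectangle $D$.

**Result 1.** As $L\to\infty$,

$$
\Big\langle\Big|\frac{N_L}{L^2}-\frac14\int_D\kappa_2(Q,E)\,d^2Q\Big|\Big\rangle\to0 . \tag{11}
$$

The zeros of $r$ are those of a complex polynomial of degree at most $L$ in $Q$. By Bézout's theorem, no sample has more than $L^2$ nondegenerate vortices. A typical gapless sample thus attains a finite fraction of the algebraic maximum.

**Result 2.** Fix $0<s\le\frac12$, and consider the vortices $Q\in D$ with any one of the following properties:

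1. Another vortex lies within distance $e^{-s\gamma(Q,E)L}$.
2. A vortex of opposite vorticity lies within that distance.
3. The maximum of $|\psi_m|$ is at least $sL/2$ sites from the centre of the chain.

In each case their mean number is

$$
(1-2s)^2\,\frac{L^2}{4}\int_D\kappa_2\,d^2Q+o(L^2). \tag{12}
$$

The fraction $(1-2s)^2$ is independent of $p$, $E$ and $D$. Letting $s\to0$ shows that states peaked at the centre, as in single-resonance tunnelling, are a vanishing fraction of all vortices.

### B. An exact counting formula

At a vortex define

$$
J_{ml}=\operatorname{Im}(\bar\psi_m^2\psi_l^2),\qquad J_Q=\operatorname{Im}\big(\overline{\psi^T\partial_1H\psi}\;\psi^T\partial_2H\psi\big),\qquad Z=\sum_{m<l}|J_{ml}|.
$$

By (10), $J_{ml}$ and $J_Q$ are the Jacobians of $r$ with respect to $(v_m,v_l)$ and $(Q_1,Q_2)$, up to a common positive factor.

For fixed $m$, write $\bar\psi_m\psi_i=a_i+ib_i$. The real solutions $a,b$ are linearly independent because $\psi$ carries current. Moreover $J_{mi}=2a_ib_i$ and $\operatorname{Im}(\bar\psi_m^2\psi_i\psi_{i+1})=a_ib_{i+1}+a_{i+1}b_i$. Applying (3) and (7) and summing over $m$ gives

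$$
|J_Q|\le\Lambda Z. \tag{13}
$$

Lemma 2 also shows that $Z=0$ would force $U_2=U_4=0$, and hence $v_2=v_4$. So almost surely $Z>0$ at every vortex. We may then share each vortex among the pairs of sites $j<k$, with weights $|J_{jk}|/Z$ that sum to one.

Mark such a pair. It cuts the chain into three segments. A vortex state obeys $\psi_0=e^{-iq}\psi_1$ and $\psi_{L+1}=e^{iq}\psi_L$, so the outer segments have $\zeta=\frac t2e^{\mp iq}$. If $J_{jk}\ne0$, the real solution $\operatorname{Im}(\bar\psi_j\psi_m)$ vanishes at $j$ but not at $k$. The middle segment is then regular, and $\psi=\psi_j\chi^{(j)}+\psi_k\chi^{(k)}$. The equations at the two marked sites become

$$
(\epsilon_1+i\Gamma_1)\psi_j=g\psi_k,\qquad(\epsilon_2-i\Gamma_2)\psi_k=g\psi_j . \tag{14}
$$

Here

$$
\epsilon_1=v_j-\operatorname{Re}z[\chi^{(j)}],\qquad \epsilon_2=v_k-\operatorname{Re}z[\chi^{(k)}],\qquad g=\tau_{k-1}\chi^{(j)}_{k-1}=\tau_j\chi^{(k)}_{j+1},
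$$

and current conservation gives

$$
\Gamma_1=\tfrac t2\sin q\,|\chi^{(j)}_1|^2,\qquad\Gamma_2=\tfrac t2\sin q\,|\chi^{(k)}_L|^2 .
$$

The real and imaginary parts of $(\epsilon_1+i\Gamma_1)(\epsilon_2-i\Gamma_2)=g^2$ yield

$$
(\epsilon_1,\epsilon_2)=\pm\sqrt{\frac{g^2}{\Gamma_1\Gamma_2}-1}\;(\Gamma_1,\Gamma_2). \tag{15}
$$

From (14), $J_{jk}=2|\psi_j|^4\epsilon_1\Gamma_1/g^2$. Thus $J_{jk}\ne0$ exactly when $g^2>\Gamma_1\Gamma_2$, and its sign is the sign in (15).

Equation (15) has the form $(v_j,v_k)=w^\pm(Q)$. The maps $w^\pm$ depend only on the unmarked potentials. They are smooth on the open set where the middle segment is regular and $g^2>\Gamma_1\Gamma_2$.

Put $F^\pm=(v_j,v_k)-w^\pm$. Since $r$ vanishes wherever $F^\pm$ does, at such a point $dr=\mathsf B\,dF^\pm$ with $\mathsf B=\partial r/\partial(v_j,v_k)$. Ratios of Jacobians can therefore be computed from $F^\pm$ instead of $r$. In particular, $J_Q=J_{jk}\det D_QF^\pm$.

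The area formula [18] states that $\int dy\sum_{w(Q)=y}h(Q)=\int h\,|\det Dw|\,dQ$ for smooth $w$ and $h\ge0$. Use it for the integral over $(v_j,v_k)$, with the weight $|J_{jk}|/Z$. For any nonnegative measurable $f(Q,v)$ we obtain

$$
\Big\langle\sum_{\text{vortices in }D}f\Big\rangle=\int_Dd^2Q\sum_{j<k}\sum_\pm\Big\langle p(w_1^\pm)\,p(w_2^\pm)\,\frac{|J_Q|}{Z}\,f\Big\rangle'. \tag{16}
$$

The prime means that we average over the unmarked potentials and set $(v_j,v_k)=w^\pm(Q)$. The integrand is zero where $w^\pm$ is undefined. The area formula also shows that almost surely all vortices are nondegenerate.

For $0\le f\le1$, the integrand in (16) is at most $\|p\|_\infty^2\Lambda$, where $\Lambda$ omits the marked sites. By Lemma 2 it is uniformly integrable. We may therefore take limits in probability inside the average, and discard any vanishing fraction of the pairs $(j,k)$.

### C. Tunnelling through two resonances

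Fix $Q$ and the parities of $j$ and $k$. Let the three segment lengths, divided by $L$, tend to $x_1,x_2,x_3>0$, none equal to $\frac12$. Lemma 3 gives

$$
\Gamma_1=e^{-2\gamma x_1L+o(L)},\qquad |g|=e^{-\gamma x_2L+o(L)},\qquad \Gamma_2=e^{-2\gamma x_3L+o(L)}.
$$

If $x_2>\frac12$, then $g^2<\Gamma_1\Gamma_2$ with probability tending to one, and the term in (16) tends to zero. If $x_2<\frac12$, the detunings (15) satisfy

$$
|\epsilon_1|=e^{-\gamma(1-2x_3)L+o(L)},\qquad|\epsilon_2|=e^{-\gamma(1-2x_1)L+o(L)}. \tag{17}
$$

If $x_1$ or $x_3$ exceeds $\frac12$, one of them diverges while $z[\chi]$ stays bounded in probability. Then $w^\pm$ leaves the support of $p$, and again the term tends to zero. Only the region where all $x_a<\frac12$ contributes: *the three segments must be the sides of a triangle.*

In this region $g^2/\Gamma_1\Gamma_2$ is exponentially large. By Lemma 3, the detunings (15) and their first two derivatives are exponentially small. Equations (8) and (9) then give, in probability,

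$$
\sum_m\Big|\frac{\partial F_1^\pm}{\partial v_m}-(\phi^{(j)}_m)^2\Big|\to0,\qquad\nabla_QF^\pm_1-\|\phi^{(j)}\|^2u[\phi^{(j)}]\to0,\qquad w_1^\pm-z[\phi^{(j)}]\to0,
$$

and likewise for the second component.

By (8), we may cut off $\phi^{(j)}$ and $\phi^{(k)}$ with hard walls at distance $\sqrt L$ from the marked sites, with an error tending to zero. The resulting functions are independent and have disjoint supports.

The sum $\sum_{m<l}|X_mY_l-X_lY_m|$ is Lipschitz on bounded subsets of $\ell^1\times\ell^1$. It equals $\|X\|_1\|Y\|_1$ when the supports are disjoint. So $Z$, computed from $F^\pm$, approaches $\|\phi^{(j)}\|^2\|\phi^{(k)}\|^2$, and these norms cancel in $|J_Q|/Z$. Therefore

$$
p(w_1^\pm)p(w_2^\pm)\frac{|J_Q|}{Z}\ \longrightarrow\ p(z)\,p(z')\,|u\wedge u'| \tag{18}
$$

in law, with $(z,u)$ and $(z',u')$ independent. The discontinuities of $p$ do not matter, by Lemma 1(a).

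Averaging (18) over disorder and parities gives $\kappa_2$. The triangle region has area $\frac18$ in the plane $(j/L,k/L)$, and there are two signs. Dominated convergence now yields

$$
\frac{\langle N_L\rangle}{L^2}\to\frac14\int_D\kappa_2\,d^2Q. \tag{19}
$$

To locate nearby vortices we need a *local inversion argument*. Let $F$ map a ball of radius $e^{-\eta L}$ around $\lambda_0\in\mathbb R^d$ into $\mathbb R^d$, and put $A=DF(\lambda_0)$. Suppose that $A$, $A^{-1}$ and the second derivatives of $F$ are at most $e^{o(L)}$. Then $\|1-A^{-1}DF\|\le\frac12$ on the ball, so $F$ is one-to-one there and its Jacobian has constant sign. If also $|F(\lambda_0)|\le e^{-cL+o(L)}$ with $c>\eta$, the map $\lambda\mapsto\lambda-A^{-1}F(\lambda)$ is a contraction of the ball. Then $F$ has a unique zero in the ball, at distance $|F(\lambda_0)|e^{o(L)}$ from $\lambda_0$.

This argument applies to $F^\pm$ in the triangle region. Lemma 3 bounds the second derivatives, and $D_QF^\pm$ converges in law to a matrix that is almost surely invertible by Lemma 1(a).

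We can now prove Result 2. In the $+$ term of (16) we have $F^+(Q)=0$, while (17) gives

$$
|F^-(Q)|=e^{-\gamma\sigma L+o(L)},\qquad\sigma=1-2\max(x_1,x_3).
$$

Take $0<\eta<\gamma\sigma$. Every vortex in the ball around $Q$ is a zero of $F^+$ or $F^-$, so the ball contains exactly two. Their separation is $e^{-\gamma\sigma L+o(L)}$. Their vorticities are opposite, because $J_{jk}$ has opposite signs on the two branches while $\det D_QF^\pm$ have the same sign. The $-$ term is treated identically.

Equations (14) and (15) also give $|\psi_k/\psi_j|^2=\Gamma_1/\Gamma_2$. If $x_1>x_3$, then $\psi/\psi_j-\phi^{(j)}\to0$ in norm, so the maximum of $|\psi_m|$ lies within $o(L)$ sites of $j$. If $x_3>x_1$, it lies near $k$. In both cases it is $\sigma L/2+o(L)$ sites from the centre.

Thus, for each of the three properties, the indicator $f$ tends in probability to one when $\sigma>s$ and to zero when $\sigma<s$. The limit (18) does not depend on the $x_a$. The part of the triangle region with $\sigma>s$ has relative area $(1-2s)^2$. This proves (12).

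### D. Self-averaging

To pass from (19) to (11), we compare vortices with level crossings of decoupled pieces of the chain. We write $d=2$ for the number of marked sites, since the same argument will serve for the ring with $d=3$.

Divide the chain into $M$ blocks of nearly equal length, with $M$ fixed. Call a set of $d$ blocks *admissible* if its closure, in the scaled coordinates, lies inside the region $0<x_a<\frac12$. A *crossing* of this set is a point of $D$ at which each of its blocks, with hard walls, has a level at $E$. Let $\tilde N$ be twice the total number of crossings of admissible sets.

Share a crossing among the choices of one marked site per block, with weights $\varphi(j)^2\varphi'(k)^2$. Here $\varphi,\varphi'$ are the normalized block eigenstates. Let tildes denote the quantities of Sec. II with hard walls at the block ends. A weight is nonzero exactly when the segments adjacent to the marked sites are regular. The crossing condition is then

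$$
\tilde F=(v_j-\tilde z_j,\;v_k-\tilde z_k)=0,
$$

and the weight is $\|\tilde\chi^{(j)}\|^{-2}\|\tilde\chi^{(k)}\|^{-2}$. By (9) and the area formula,

$$
\Big\langle\sum_{\text{crossings}}f\Big\rangle=\int_Dd^2Q\sum_{j,k}\big\langle p(\tilde z_j)p(\tilde z_k)\,|\tilde u_j\wedge\tilde u_k|\,f\big\rangle'. \tag{20}
$$

For $0\le f\le 1$ the integrand is bounded, and for $f=1$ it has the limit (18). Admissible sets exhaust the triangle region as $M\to\infty$. Hence

$$
\lim_{M\to\infty}\lim_{L\to\infty}\frac{\langle N_L\rangle-\langle\tilde N\rangle}{L^d}=0. \tag{21}
$$

Crossings are almost surely nondegenerate, by the area formula. Bézout's theorem applied to the block determinants bounds their number by $\lceil L/M\rceil^d$ for each set. Sets with no common block are independent, and at most $CM^{2d-1}$ pairs of sets share a block. Therefore

$$
\operatorname{Var}\tilde N\le CL^{2d}/M. \tag{22}
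$$

Fix $\eta>0$. Call a crossing *good* if two distinct vortices of $D$ lie within $e^{-\eta L}$ of it, and no other crossing of any admissible set lies within $3e^{-\eta L}$. Let $B$ be the number of crossings that are not good. Different good crossings give different vortices, so $N_L\ge\tilde N-2B$.

We estimate $B$ from (20). Fix an interior point of $D$ and scaled positions interior to the blocks, and set the marked potentials equal to $\tilde z$. By (8) and (17), $|F^\pm|\le e^{-cL+o(L)}$ at this point. Here $c>0$ depends on the point and the positions, but not on $\eta$.

If $c>\eta$, local inversion gives a zero of each of $F^\pm$ within $e^{-\eta L}$. These two vortices are distinct because $w^+\ne w^-$. Local inversion also makes $\tilde F$ one-to-one within $3e^{-\eta L}$, and Lemma 3 shows that no other block has a level at $E$ there. So the crossing is good with probability tending to one.

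The set of points and positions with $c\le\eta$ has vanishing measure as $\eta\to0$. Consequently

$$
\lim_{\eta\to0}\limsup_{L\to\infty}\langle B\rangle/L^d=0 .
$$

Since $N_L-\tilde N+2B\ge0$, we have

$$
\langle|N_L-\tilde N|\rangle\le\langle N_L\rangle-\langle\tilde N\rangle+4\langle B\rangle .
$$

Let $L\to\infty$, then $\eta\to0$, then $M\to\infty$. Together with (19), (21) and (22), this proves Result 1.

## IV. Periodic/twisted boundary condition

### A. Number of monopoles

Now let $L$ be even and impose $\psi_{m+L}=e^{i\alpha}\psi_m$. A level is doubly degenerate exactly when every solution of (2) obeys this condition. The transfer matrix is real, so $\alpha=0$ or $\pi$, as noted in Ref. [5].

Let $D$ be a closed box in the space $\lambda=(Q_1,Q_2,E)$, again avoiding $Q_2=\pm t$. Let $N_L^{\rm ring}$ count the degeneracies $(\lambda,\alpha)$ with $\lambda\in D$.

**Result 3.** Almost surely every degeneracy is a monopole of charge $\pm1$ in the space $(Q_1,Q_2,\alpha)$, and

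$$
\Big\langle\Big|\frac{N_L^{\rm ring}}{L^3}-\frac1{12}\int_D\kappa_3(Q,E)\,d^2Q\,dE\Big|\Big\rangle\to0 . \tag{23}
$$

For $0<\nu_1<\nu_2<1$, consider the monopoles between levels $n$ and $n+1$ with $Q$ in a rectangle $D_0$. Their number, averaged over disorder and over $\nu_1L\le n\le\nu_2L$, is

$$
\frac{L^2}{12(\nu_2-\nu_1)}\int_{D_0}d^2Q\int_{\nu_1}^{\nu_2}\frac{\kappa_3}{\rho}\,d\nu+o(L^2), \tag{24}
$$

where $\kappa_3/\rho$ is taken at the Fermi energy of filling $\nu$. By Lemma 1 this coefficient is strictly positive.

### B. Formalism

At a degeneracy, take a real orthonormal basis $a,b$ of the eigenspace and put $\Psi_m=(a_m,b_m)^T$. Any variation that preserves the degeneracy satisfies

$$
\Xi\equiv\sum_{m,l}\Psi_m\,d(H-E)_{ml}\,\Psi_l^T=0 .
$$

The symmetric matrix $\Xi$ has three components and plays the role of $dr$. Let $J_\lambda$ be its Jacobian in $\lambda$. Its Jacobian in three site potentials is a Vandermonde determinant,

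$$
J_{jkl}=(\Psi_j\wedge\Psi_k)(\Psi_j\wedge\Psi_l)(\Psi_k\wedge\Psi_l). \tag{25}
$$

Put $Z=\sum_{j<k<l}|J_{jkl}|$. Since $J_{i-1,i,i+1}\ne0$ whenever $U_i\ne0$, almost surely $Z>0$ at every degeneracy.

For fixed $m,m'$, the functions $a_i'=\Psi_m\wedge\Psi_i$ and $b_i'=\Psi_{m'}\wedge\Psi_i$ are real solutions, and $J_{mm'i}=(\Psi_m\wedge\Psi_{m'})a_i'b_i'$. Expand $J_\lambda$ using (3). The variables $E$ and $Q_1$ contribute site terms and $Q_2$ contributes a bond term. By polarization of (25), each term of the expansion is

$$
\pm\tfrac12(\Psi_m\wedge\Psi_{m'})(a_i'b_{i+1}'+a_{i+1}'b_i').
$$

Lemma 2 therefore gives the analogue of (13),

$$
|J_\lambda|\le3\Lambda Z . \tag{26}
$$

### C. Tunnelling through three resonances

Mark sites $j_1<j_2<j_3$. The function $m\mapsto\Psi_j\wedge\Psi_m$ is a nonzero solution that vanishes at $j$. So $J_{j_1j_2j_3}\ne0$ exactly when all three arcs between the marked sites are regular.

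Let $g_a$ be the coupling across the arc opposite $j_a$, defined as in (14), and put $\epsilon_a=v_{j_a}-z[\chi^{(j_a)}]$. The $g_a$ are nonzero. Eliminating the arcs leaves the matrix

$$
\begin{pmatrix}\epsilon_1&-g_3&\mp g_2\\-g_3&\epsilon_2&-g_1\\\mp g_2&-g_1&\epsilon_3\end{pmatrix},\qquad e^{i\alpha}=\pm1 .
$$

A degeneracy occurs when this matrix has rank one, that is,

$$
\epsilon_a=\mp\frac{g_1g_2g_3}{g_a^2},\qquad a=1,2,3. \tag{27}
$$

This again has the form $F^\pm=(v_{j_1},v_{j_2},v_{j_3})-w^\pm(\lambda)=0$, with $w^\pm$ independent of the marked potentials. Since $\Xi$ vanishes on the kernel of $dF^\pm$, ratios of Jacobians can be computed from $F^\pm$. The weights $|J_{j_1j_2j_3}|/Z$ and the area formula give

$$
\Big\langle\sum_{\text{degeneracies}}f\Big\rangle=\int_Dd^3\lambda\sum_{j_1<j_2<j_3}\sum_\pm\Big\langle\prod_{a=1}^3p(w_a^\pm)\;\frac{|J_\lambda|}{Z}\,f\Big\rangle'. \tag{28}
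$$

For bounded $f$ the integrand is uniformly integrable, by (26).

The area formula also gives $J_\lambda\ne0$ almost surely. Then $Q_1$ and $Q_2$ span the two real traceless directions of the effective two-level Hamiltonian. The flux supplies the imaginary direction, with a coefficient proportional to the nonzero Wronskian of $a$ and $b$. The degeneracy is therefore conical and has unit charge.

Let $x_aL$ be the length of the arc opposite $j_a$. By Lemma 3, the detunings (27) satisfy

$$
|\epsilon_a|=e^{-\gamma(1-2x_a)L+o(L)} .
$$

If some $x_a>\frac12$, then $w^\pm$ leaves the support of $p$. If all $x_a<\frac12$, the detunings and their first two derivatives are exponentially small.

In the latter case we repeat the steps leading to (18), with $3\times3$ determinants. The quantity $Z$ approaches $\prod_a\|\phi^{(j_a)}\|^2$. By (9), the gradient of $F_a^\pm$ in $\lambda$ approaches $\|\phi^{(j_a)}\|^2(u[\phi^{(j_a)}],-1)$. For $f=1$, the integrand of (28) thus converges in law to

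$$
p(z)p(z')p(z'')\,|(u'-u)\wedge(u''-u)|,
$$

whose average over disorder and parities is $\kappa_3$.

Three random points on a circle cut it into arcs all shorter than a semicircle with probability $\frac14$. There are $L^3/6+o(L^3)$ triples and two values of $\alpha$. Hence $\langle N_L^{\rm ring}\rangle/L^3\to\frac1{12}\int_D\kappa_3$.

The argument of Sec. III D now applies with $d=3$. A crossing is a point $\lambda$ at which three blocks have a level at $E$, and (20) holds with three marked sites and the determinant above. That determinant is almost surely nonzero in the limit, by Lemma 1(a). Each good crossing yields one monopole at $\alpha=0$ and one at $\alpha=\pi$. This proves (23).

For (24), let $D$ cover all energies in the spectrum, and take $f$ in (28) to be the indicator of $\nu_1L\le n\le\nu_2L$. Changing the flux and three potentials shifts the number of levels below $E$ by a bounded amount. Hence $n/L$ converges in probability to the integrated density of states $\nu(Q,E)$. Energies at which $\nu$ equals $\nu_1$ or $\nu_2$ contribute nothing, since $\rho=\kappa_3=0$ almost everywhere on that set. Substituting $d\nu=\rho\,dE$ and dividing by the number of gaps gives (24).

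### D. Discussion

The two geometries follow the same rule. Two localized levels meet at the Fermi energy with density $\frac12L^2\kappa_2$ in the parameter plane. Three levels meet with density $\frac16L^3\kappa_3$ in the space $(Q,E)$. In both cases the localization centres cut the system into three pieces, which satisfy the triangle inequality with probability $\frac14$. Each such meeting produces two singular points. The strength of the contacts and the exponent $\gamma$ do not appear in the leading count.

The double-barrier vortices studied in Ref. [5] are compatible with this picture, but they do not account for the proliferation. A typical vortex has an opposite partner exponentially close to it, so a scan of the phase of $r$ on a fixed grid will generally miss both. For the same reason, the large number of vortices does not by itself imply a large pumped charge.

## V. Conclusion

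We have turned the proliferation of singularities proposed in Ref. [5] into an exact law. The open chain has $\frac14L^2\int\kappa_2$ vortices and the ring has $\frac1{12}L^3\int\kappa_3$ monopoles, to leading order and in a typical sample. The constants are positive wherever the density of states is positive. Almost all singularities arise from two or three simultaneous resonances, and the vortex pairs obey the universal law (12).

The open-chain results hold at any fixed Fermi energy inside the band of the leads, including the value $E=0$ of Ref. [5]. For the ring, (24) is an average over an arbitrarily narrow but fixed window of fillings. We have not proved it for one prescribed gap, nor determined the corrections to the leading terms.

## References

[1] D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).

[2] R. D. King-Smith and D. Vanderbilt, Phys. Rev. B **47**, 1651 (1993); R. Resta, Rev. Mod. Phys. **66**, 899 (1994).

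[3] M. J. Rice and E. J. Mele, Phys. Rev. Lett. **49**, 1455 (1982).

[4] Q. Niu and D. J. Thouless, J. Phys. A **17**, 2453 (1984).

[5] C.-H. Chern, S. Onoda, S. Murakami and N. Nagaosa, *Quantum charge pumping and electric polarization in Anderson insulators*, arXiv:cond-mat/0701681.

[6] M. Ya. Azbel, Phys. Rev. B **28**, 4106 (1983).

[7] A. L. C. Hayward, E. Bertok, U. Schneider and F. Heidrich-Meisner, arXiv:2010.15249.

[8] M. Ippoliti and R. N. Bhatt, arXiv:1905.13171.

[9] V. Khemani, R. Nandkishore and S. L. Sondhi, Nat. Phys. **11**, 560 (2015).

[10] M. Wilkinson and E. J. Austin, Phys. Rev. A **47**, 2601 (1993); P. N. Walker and M. Wilkinson, Phys. Rev. Lett. **74**, 4055 (1995).

[11] O. Swartzberg, M. Kieburg, M. Wilkinson, T. Guhr and O. Gat, arXiv:2612.09462.

[12] J. B. Pendry, J. Phys. C **20**, 733 (1987); A. V. Tartakovskii, M. V. Fistul', M. E. Raikh and I. M. Ruzin, Sov. Phys. Semicond. **21**, 370 (1987).

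[13] K. Y. Bliokh, Y. P. Bliokh, V. Freilikher, A. Z. Genack and P. Sebbah, arXiv:0806.0704.

[14] D. Cohen, arXiv:cond-mat/0208233; Phys. Rev. B **68**, 155303 (2003).

[15] F. Wegner, Z. Phys. B **44**, 9 (1981).

[16] P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, 1985); V. I. Oseledets, Trans. Moscow Math. Soc. **19**, 197 (1968).

[17] P. W. Brouwer, Phys. Rev. B **58**, R10135 (1998).

[18] H. Federer, *Geometric Measure Theory* (Springer, 1969), Sec. 3.2.
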